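\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sz}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Sums of consecutive cubes are seldom higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Patel and Siksek found all perfect powers that are sums of $d$
consecutive cubes for $2\le d\le 50$. We allow $d$ to be arbitrary. For all
but $O(X^{1-\delta})$ of the integers $d\le X$, no sum of $d$ consecutive
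positive cubes is a cube or an $n$-th power with $n\ge 11$. For a positive
proportion of all $d$, and for almost all prime $d$, no such sum is an $n$-th
power for any $n\ge 3$. The proofs use descent, linear forms in logarithms,
and a form of the determinant method that applies to solutions of any size.
\end{abstract}
\maketitle

\section{Introduction}

Euler's relation $3^3+4^3+5^3=6^3$ is the best known solution to the equation
\begin{equation}\label{eqn:main}
(x+1)^3+(x+2)^3+\cdots+(x+d)^3=y^n,\qquad x\ge 1,\quad d\ge2,\quad n\ge 2 .
\end{equation}
For two exponents there are classical infinite families. If $d$ is odd, then
$x=d^3-(3d+1)/2$ makes the left-hand side the square of
$d(d^2-1)(2d^2-1)/2$. In 1829 Pagliani gave a solution with $n=3$ and $d=v^3$
for every $v\ge4$ with $v\equiv\pm2\pmod 6$ (see \cite{BPS}).

Complete solutions are known when $d$ is small. Cassels \cite{Cassels} found
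the squares for $d=3$, Stroeker \cite{Stroeker} the squares for $d\le 50$, and
Zhang \cite{Zhang} all perfect powers for $d=3$. Bennett, Patel and Siksek
\cite{BPS} then solved \eqref{eqn:main} for $d\le 50$ and all exponents. Their
list contains only squares and six cubes. Later work on cubes has concerned
arithmetic progressions with a small fixed number of terms; see the survey
\cite{Survey}.

Much less is known when $d$ varies. Patel and Siksek \cite{PS} proved that for
each \emph{even} $k$, and almost all $d$, no sum of $d$ consecutive $k$-th
powers is a perfect power. Their proof finds a local obstruction. As they
observe, the statement fails for odd $k$, because for odd $d$ the sum can be
zero. To our knowledge, \eqref{eqn:main} has not been solved for all $n\ge3$
for any infinite set of $d$.

In this paper we treat almost all $d$.

\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for all but
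$O(X^{1-\delta})$ of the integers $d\le X$, every solution to
\eqref{eqn:main} has
\[
n\in\{2,4,5,7,8,10\}.
\]
In particular, for these $d$ there is no solution with a prime exponent other
than $2$, $5$ or $7$.
\end{thm}

The remaining exponents above $2$ can be excluded when $d-1$, $d$, $d+1$
factor unevenly. Write $e(a)$ for the largest divisor of $a$ not exceeding
$\sqrt a$.

\begin{thm}\label{thm:uneven}
For each $\rho>0$ there is $\delta>0$ with the following property. Among the
integers $d\le X$ satisfying
\[
e(d-1)\,e(d)\,e(d+1)\le d^{1-\rho},
\]
at most $O_\rho(X^{1-\delta})$ admit a solution to \eqref{eqn:main} with
$n\ge3$.
\end{thm}

\begin{cor}\label{cor:all}
The set of $d$ for which \eqref{eqn:main} has no solution with $n\ge 3$ has
positive lower density. It contains all primes outside a set of relative
density zero.
\end{cor}

We add three comments.
\begin{enumerate}
\item[(i)] The exponent $2$ cannot be excluded, since it occurs for every odd
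$d$. By Pagliani's family, the exceptional set in Theorem~\ref{thm:main} has
$\gg X^{1/3}$ elements.
\item[(ii)] We expect that for almost all $d$ only $n=2$ occurs. We have not
proved this: the exponents $4$, $5$, $7$, $8$ and $10$ remain open outside the
range of Theorem~\ref{thm:uneven}.
\item[(iii)] The theorems place no upper bound on $x$ or $n$. They do not
decide any individual value of $d$.
\end{enumerate}

Put $m=2x+d+1$, $D=d^2-1$ and $N=N(d)=d^3-d$. Then \eqref{eqn:main} becomes
\begin{equation}\label{eqn:m}
d\,m\,(m^2+D)=8y^n,\qquad m>d.
\end{equation}
The descent of \cite{BPS} attaches to a solution a divisor $h$ of $N$, and a
very good rational approximation to $(h^3/d)^{1/n}$. We show that many nearby
pairs $(d,h)$ cannot all have such approximations of comparable height. Here
``nearby'' means in a short arithmetic progression (Section~\ref{sec:AP}), or
in a small patch of the cubic surface $ht=d^3-d$ (Section~\ref{sec:surface}).

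The construction of auxiliary polynomials on small patches follows the
determinant method of Bombieri and Pila \cite{BP}, in the approximate form of
Heath-Brown \cite{HB} and Reuss \cite{Reuss}. That method counts solutions of
size at most a fixed power of $X$. To reach all solutions, we let the degree
of the auxiliary polynomial grow with the height. We then differentiate it
along the algebraic function being approximated, and bound its order of
vanishing by Wronskians. This use of derivatives comes from the Thue--Siegel
method and the theory of $G$-functions (compare \cite{Chud}).

\section{Descent}\label{sec:descent}

We prove both theorems by contradiction. If one of them fails, there is a
sequence of values $X\to\infty$, and for each of them a set $\cS$ of
$X^{1-o(1)}$ counterexamples, with $n\ge 3$ and with distinct values
$d\in(X,2X]$. For Theorem~\ref{thm:main} we may assume that each has $n=3$ or
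$n\ge11$. To \emph{refine} will mean to pass to a subsequence of the $X$ and
to subsets of $\cS$ that still have $X^{1-o(1)}$ elements. Thus any quantity
taking $X^{o(1)}$ values can be made constant on $\cS$. We write
\[
\sz{a}=\log|a|/\log X .
\]

Let $b$ be the largest divisor of $N$ composed of $2$ and of the primes whose
square divides $N$. For $j\in\{-1,0,1\}$, let $h_j$ be the product of the
primes $p\nmid b$ that divide both $d+j$ and $m$. Put
\[
g=h_{-1}h_1,\qquad h=gh_0,\qquad t=N/h,\qquad b_0=\gcd(b,d),\qquad
k=d/(b_0h_0).
\]

\begin{lem}\label{lem:descent}
There are positive integers $w$, $z$, and positive rationals $\alpha$, $\beta$
with numerators and denominators dividing $8b$, such that
\begin{equation}\label{eqn:descent}
m=\alpha h^{n-1}w^n,\qquad m^2+D=\beta g k^{n-1}z^n .
\end{equation}
\end{lem}

\begin{proof}
For a prime $p$ let $v=\ord_p(m)$ and $v'=\ord_p(m^2+D)$. By \eqref{eqn:m},
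\[
v+v'\equiv \ord_p(8)-\ord_p(d)\pmod n .
\]
Suppose first that $p\nmid b$.
\begin{itemize}
\item If $p\nmid N$, one of $v$, $v'$ is zero and the other is divisible by
$n$.
\item If $p\mid d$, one of them is zero and the other is $-1$ modulo $n$.
\item If $p\mid D$, either $v=v'=0$, or $v'=1$ and $v\equiv-1\pmod n$.
\end{itemize}
Now suppose that $p\mid b$. Then $\min(v,v')\le\ord_p(D)$. Hence each of $v$,
$v'$ is congruent modulo $n$ to an integer of absolute value at most
$\ord_p(8b)$. If this representative exceeds the valuation, we use the
valuation itself instead. The representatives define $\alpha$ and $\beta$.
\end{proof}

If $b>X^\eta$, then some $d+j$ has a divisor exceeding $X^{\eta/3}$ that is
squarefull or twice a squarefull number. For fixed $\eta>0$ this happens for
$O(X^{1-\eta/6})$ values of $d$. So we may refine to make $b=X^{o(1)}$, and
then to make $\alpha$, $\beta$, $b_0$ constant.

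Define $u>0$ by $(1+u)^n=1+D/m^2$. Dividing the second equation in
\eqref{eqn:descent} by the square of the first gives
\begin{equation}\label{eqn:approx}
z=A\,h_0\,w^2\,h^{2-3/n}\,d^{1/n-1}\,(1+u),\qquad 0<u<D/m^2 ,
\end{equation}
where $A=(\alpha^2b_0^{n-1}/\beta)^{1/n}=X^{o(1)}$.

\section{Linear forms in logarithms}\label{sec:linear}

We need only weak bounds for $n$ and $m$, to make them nearly constant on
$\cS$. We use two published results. For a rational number, let $H$ be the
maximum of $3$ and the absolute values of its numerator and denominator.
Matveev's theorem \cite[Corollary 2.3]{Matveev} gives, for positive rationals
$a$, $\xi$ with $a\xi^n\ne1$,
\begin{equation}\label{eqn:matveev}
-\log|a\xi^n-1|\ll \log H(a)\,\log H(\xi)\,\log n .
\end{equation}
B\'erczes, Evertse and Gy\H{o}ry \cite[Theorem 2.1]{BEG} show that if
$f\in\Z[Y]$ is a cubic with distinct roots and coefficients bounded by
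$H_0\ge8$, then the integer solutions to $f(m)=8y^n$ with $n\ge3$ satisfy
\begin{equation}\label{eqn:BEG}
\log |m|\le 18^{378n^3}H_0^{216n^2}.
\end{equation}

\begin{lem}\label{lem:bounds}
For large $X$, the solutions in $\cS$ satisfy $n\le(\log X)^2$ and
$\log\log m\ll(\log X)^6$.
\end{lem}

\begin{proof}
We have $m^2/(m^2+D)=a\xi^n$, with $a=\alpha^2k/(\beta gh^2)$ and
$\xi=(hw)^2/(kz)$. By \eqref{eqn:descent}, $\max(hw,kz)^n\le m^{O(1)}$. Also
$hk\ge d/b$, so $\max(hw,kz)\ge X^{1/3}$. Hence $\log m\gg n\log X$ and
$\log H(\xi)\ll(\log m)/n$. For large $n$, \eqref{eqn:matveev} gives
\[
\log m\le\log(m^2/D)\ll \log X\cdot\frac{\log m}{n}\cdot\log n .
\]
This proves the first bound. The second follows from \eqref{eqn:BEG}.
\end{proof}

By Lemma~\ref{lem:bounds} we may refine so that the following hold.
\begin{itemize}
\item The exponent $n$ is constant on $\cS$. As $X$ grows it is either fixed
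or tends to infinity, and $\sz n=o(1)$.
\item Each $h_j$ lies in a fixed dyadic interval, and $\log(1+\sz w)$ lies in
a fixed interval of length $1/\log X$.
\item The numbers $u$ are distinct.
\end{itemize}
For the last point, note that $u$ determines $d^2-1$ modulo squares, and a
Pell equation has $O(\log X)$ solutions with $d\le 2X$.

Put $W=\sz{hw}$.

\begin{lem}\label{lem:small}
If $n$ is fixed, then $W\ge1-o(1)$. If $n\to\infty$, then $W\ge1/3-o(1)$.
\end{lem}

\begin{proof}
Suppose that $n$ is fixed and $hw\le X^{1-\eta}$ with $\eta>0$ fixed. By
\eqref{eqn:descent} there are at most $X^{1-\eta+o(1)}$ possibilities for $m$,
each of size $X^{O(1)}$. Moreover $d/b_0=h_0k$ divides $m(m^2-1)$. The divisor
bound gives $\#\cS\le X^{1-\eta+o(1)}$, which is false.

For the second claim, \eqref{eqn:descent} gives
$2nW\ge(n-1)\sz k-o(1)$, and $\sz k\ge1-W-o(1)$.
\end{proof}

Thus $\sz{h_j}$, $\sz w$ and $\sz z$ vary by $o(W)$ over $\cS$. When they occur
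in a choice of parameters, we take their values at one fixed member of $\cS$.
By \eqref{eqn:descent} and \eqref{eqn:approx}, there is $L_0$ such that
$u\le X^{-L_0}$ throughout $\cS$, and
\begin{align}
L_0&=(2n-2)\sz h+2n\sz w-2+o(nW),\label{eqn:L}\\
\sz z&=\sz{h_0}+2\sz w+(2-3/n)\sz h-1+1/n+o(W).\label{eqn:z}
\end{align}

\section{Auxiliary polynomials}\label{sec:aux}

In this section $\zeta$ denotes one or two complex variables, and $u$ is a
further variable. The parameters $\epsilon$, $L$, $M$ may depend on $X$ but are
bounded below by a positive constant. Give $\zeta^\sigma u^\tau$ the
\emph{weight} $\epsilon|\sigma|+L\tau$. For a fixed constant $C\ge2$, let $\DD$
be the polydisc
\[
|\zeta_i|\le CX^{-\epsilon},\qquad |u|\le X^{-L}.
\]
Let $\Gamma$ be the whole $\zeta$-space or an algebraic curve in it. Write
$\|\phi\|$ for the supremum of $|\phi|$ over the points of $\DD$ with
$\zeta\in\Gamma$.

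\begin{lem}\label{lem:aux}
Let $\phi_1,\dots,\phi_R$, with $R\ll M^{O(1)}$, be holomorphic on
$|\zeta_i|,|u|\le1/4$, with real Taylor coefficients, and suppose that
$|\phi_j|\le X^{a_j+o(M)}$ there. Let $T_1,\dots,T_R$ be real numbers of size
$O(M)$. Suppose that for each $i$ there is a subspace of $\R^R$, of
codimension less than $i$, on which the terms of weight less than $T_i$ in
$\sum c_j\phi_j$ add up to a polynomial vanishing on $\Gamma\times\C$.

Then there are $R$ linearly independent vectors $c\in\Z^R$ for which the
geometric mean of the numbers $\|\sum c_j\phi_j\|$ is at most
\[
X^{\bar a-\bar T+o(M)},
\]
where $\bar a$ and $\bar T$ are the averages of the $a_j$ and of the $T_i$.
\end{lem}

\begin{proof}
Let $|c|$ be the Euclidean norm of $(c_jX^{a_j})_j$, and write $\|c\|$ for
$\|\sum c_j\phi_j\|$. By Cauchy's inequalities, a term of $\phi_j$ of weight
$\omega$ is bounded on $\DD$ by
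$2^{-|\sigma|-\tau}X^{a_j+o(M)-(1-o(1))\omega}$. So on the $i$-th subspace
\[
\|c\|\le KX^{-T_i}|c|,\qquad K=X^{o(M)}.
\]
By John's theorem there is a Euclidean seminorm $\|\cdot\|_2$ with
$\|c\|_2\le\|c\|\le\sqrt R\,\|c\|_2$. By the min-max principle, its $i$-th
largest singular value with respect to $|\cdot|$ is at most $KX^{-T_i}$.
Hence, in suitable orthonormal coordinates for $|\cdot|$, we have
$\|c\|\le\sqrt R$ on the box with half-sides $X^{T_i}/(K\sqrt R)$. In the
coordinates $c_j$, this box has volume
$\bigl(2X^{\bar T-\bar a}/(K\sqrt R)\bigr)^R$. Minkowski's second theorem now
gives the result, as $KR=X^{o(M)}$.
\end{proof}

\section{Two criteria for non-vanishing}\label{sec:zero}

Let $\cP\subset\cS$ with $\#\cP\to\infty$. We regard a solution $P\in\cP$ as a
point of the $d$-line or of the $(d,h)$-plane, and write $u_P$ for its value
of $u$. Let $\theta$ be a positive constant times a product of powers of
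$d-1$, $d$, $d+1$ and $h$, with exponents in $\frac1n\Z$. Fix a positive
integer $r$, and let $M\ge1$. For
\[
f=\sum_{\nu<r}f_\nu\xi^\nu \qquad\text{put}\qquad
f_P=\sum_{\nu<r}f_\nu\,\theta^\nu(1+u_P)^\nu ,
\]
using the positive branch of $\theta$ near $P$.

\begin{lem}\label{lem:curve}
Let $\Gamma$ be the $d$-line or an irreducible plane curve of bounded degree,
and suppose that $\cP\subset\Gamma$. Let the $f_\nu$ be rational functions on
$\Gamma$ of degree $O(M)$, regular on $\cP$ and not all zero. Then there is a
nonsingular point $P\in\cP$ at which $f_P|_\Gamma$ vanishes to order at most
$r-1+o(M)$.
\end{lem}

\begin{proof}
Discard the $O(1)$ points at which $\Gamma$ is singular or $d$ is not a local
parameter. Fix a branch of $\theta$ on $\Gamma$. Any other branch differs from
it by a root of unity, so $f_P$ is a continuation of
$\sum c_P^\nu f_\nu\theta^\nu$ with $|c_P|=1+u_P$. The $c_P$ are distinct. By
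Vandermonde's determinant, $f_P$ is therefore identically zero for fewer than
$r$ points, and we discard these too.

Choose among the $f_\nu\theta^\nu$ a basis of their span over $\C$, and let
$\cW\ne0$ be its Wronskian with respect to $d$. Each $f_P$ is a nontrivial
combination of this basis, so $\ord_Pf_P\le\ord_P\cW+r-1$. The logarithmic
derivative of $\theta$ is a rational function of bounded degree. Hence $\cW$
is a power of $\theta$ times a rational function of degree $O(M)$, and
$\sum_P\ord_P\cW=O(M)$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $\theta$ be a constant times a product of powers of $d$ and $h$. Let the
$f_\nu\in\C[d,h,h^{-1}]$ be not all zero, with exponents of size $O(M)$. After
passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] Some $f_P$ has multiplicity at most $r-1+M/1000$ at $P$.
\item[(ii)] An irreducible curve of bounded degree contains a number of points
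of $\cP$ that tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
Again discard the fewer than $r$ points with $f_P\equiv0$, and let $K$ be the
number remaining. Choose a basis among the $f_\nu\theta^\nu$. It has a nonzero
generalized Wronskian, formed with monomials in $d\,\partial/\partial d$ and
$h\,\partial/\partial h$ of order less than $r$ (see \cite{BD}). After removing
powers of $\theta$ and $h$, this is a polynomial $\cW$ of degree $O(M)$.

If (i) fails, $\cW$ has multiplicity more than $M/1000$ at each of the $K$
points. So for some constant $c>0$ it has an irreducible factor, of degree
$\kappa$ say, whose multiplicities $\mu_P$ satisfy $\sum\mu_P\ge cK\kappa$.
For an irreducible curve, $\sum\mu_P(\mu_P-1)\le\kappa^2$. If the curve
contains $K'$ of the points, Cauchy's inequality gives
\[
cK\kappa\le K'+\kappa\sqrt K .
\]
For large $K$ we obtain $K\ge K'\ge cK\kappa/2$, which proves (ii).
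\end{proof}

We shall also use the fact that
\begin{equation}\label{eqn:binom}
(1+n^2Y)^c\in\Z[[Y]]\qquad\text{for } c\in\tfrac1n\Z .
\end{equation}

\section{Arithmetic progressions, and the case $n=3$}\label{sec:AP}

Put $e_j=\min(h_j,(d+j)/h_j)$.

\begin{prop}\label{prop:AP}
The sets $\cS$ cannot exist if $n=3$. Nor can they exist if $n\ge4$ and
$e_{-1}e_0e_1\ll X^{1-\rho}$ throughout $\cS$, for a fixed $\rho\in(0,1/2]$.
\end{prop}

We set
\[
\begin{array}{llll}
Q=e_0, & q=gw^2, & \Delta=d, & \text{if $n=3$ (and then $\rho=1/2$)},\\
Q=\lcm(e_{-1},e_0,e_1),\ & q=w^2,\ & \Delta=dg,\ & \text{if $n\ge4$}.
\end{array}
\]
In both cases $Q\ll X^{1-\rho}$. Put $L=L_0$ and $B=\sz{zq}$. By
Lemma~\ref{lem:small}, \eqref{eqn:L} and \eqref{eqn:z}, we have
$1\le L\le(2+o(1))nW$ and
\begin{align}
L-B&=2W-4/3+o(W) &&(n=3),\label{eqn:gap3}\\
L-B-\sz\Delta&\ge(2n-5)W-9/4-o(nW) &&(n\ge4).\label{eqn:gap4}
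\end{align}

\subsection{Choosing a progression}
Refine so that, for each $j$, the same alternative $h_j=e_j$ or
$h_j=(d+j)/e_j$ holds throughout $\cS$. Then $Q$ has a constant order of
magnitude on $\cS$. Group the solutions by the values of the $e_j$ that occur
in $Q$. There are $O(Q)$ groups, and in each $d$ lies in one class modulo $Q$.
Put $\eta=\rho/30000$ and cut each class into segments of $X^\eta$ terms. There
are $O(X^{1-\eta})$ segments in all. So one of them,
\[
d=d_*+Qs,\qquad 0\le s\le X^\eta,
\]
carries a set $\cP$ of at least $X^{\eta-o(1)}$ solutions.

On this segment, \eqref{eqn:approx} takes the form
\[
z/q=\theta(d)(1+u),\qquad \theta(d)=\text{const}\cdot\prod_j(d+j)^{c_j},
\]
with $c_j\in\frac1n\Z$ and $|c_j|\le2$. For $j=\pm1$, we have $c_j\neq0$ only
if $n\ge4$ and $d+j=e_jh_j$. Hence $Q\Delta/(d+j)$ is an integer whenever
$c_j\ne0$.

\subsection{The auxiliary polynomials}
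Let $a=\sz{d_*/Q}$, $\epsilon=a-\eta\ge\rho/2$ and
$M=\lceil100L/\rho\rceil$. Put $\zeta=Qs/d_*$ and $\xi=\theta(1+u)$. We apply
Lemma~\ref{lem:aux} to the $2M$ functions $s^i\xi^\nu$ with $0\le i<M$ and
$\nu\in\{0,1\}$, taking $\Gamma$ to be the line. Here
\[
2\bar a=a(M-1)+\sz{\theta(d_*)} .
\]
Only monomials $\zeta^\sigma u^\tau$ with $\tau\le1$ occur. Let $T_i$ be the
$i$-th smallest of their weights. If $M-v$ of the first $2M$ monomials have
$\tau=1$, then
\[
\sum T_i=\epsilon(M^2-M+v^2)+L(M-v)\ge\epsilon M(M-1)+LM-\frac{L^2}{4\epsilon}.
\]
Therefore
\[
2(\bar a-\bar T)\le\sz{\theta(d_*)}-L+\eta M+\frac{L^2}{4\epsilon M}
\le\sz{\theta(d_*)}-L+\frac{L}{100}.
\]

We obtain $2M$ linearly independent integer polynomials, linear in $\xi$.
Order them by increasing norm, and let $F=F_0+F_1\xi$ be the first. The
polynomials of degree less than $M$ in $s$ that are proportional to $F$ over
$\Q(s)$ form a space of dimension at most $M$. So among the first $M+1$ there
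is $F^*=F_0^*+F_1^*\xi$ with $F_0F_1^*-F_1F_0^*\ne0$. The product
$\|F\|\|F^*\|$ is at most the square of the geometric mean of all $2M$ norms.
As $2\sz q+\sz{\theta(d_*)}=B+o(W)$, for large $X$ we have
\begin{equation}\label{eqn:upperAP}
\|F\|\le\|F^*\|,\qquad \sz{q^2\|F\|\|F^*\|}\le B-L+L/50 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:AP}}
Let $f$ be $F$ or $F^*$, and let $P\in\cP$ have parameter $s_P$. By
\eqref{eqn:binom}, the coefficient of $(s-s_P)^J$ in $qf_P$ lies in
$(n^2\Delta)^{-J}\Z$, where $q$ and $\Delta$ take their values at $P$. Also
$|f_P|\le\|f\|$ for $|s-s_P|\le1$. Hence, if $f_P$ vanishes to order exactly
$J$ at $P$, then
\begin{equation}\label{eqn:lowerAP}
q\|f\|\ge(n^2\Delta)^{-J}.
\end{equation}

The polynomial $F_0F_1^*-F_1F_0^*=F_PF_1^*-F_1F_P^*$ has degree less than
$2M$, so it vanishes to order $o(M)$ at some $P\in\cP$. The same then holds for
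$F_P$ or for $F_P^*$. Since $\|F\|\le\|F^*\|$, in either case
$\sz{q\|F^*\|}\ge-o(L)$. Next, Lemma~\ref{lem:curve} gives a point at which
$F_P$ has order at most $1+o(M)$, so $\sz{q\|F\|}\ge-\sz\Delta-o(L)$. With
\eqref{eqn:upperAP} this yields
\[
L-B\le\sz\Delta+L/40 .
\]
For $n\ge4$ this contradicts \eqref{eqn:gap4} and Lemma~\ref{lem:small}. For
$n=3$ and $W\ge2$ it contradicts \eqref{eqn:gap3}.

It remains to treat $n=3$ and $W<2$. Now $M$ is bounded and $z,q\le X^{O(1)}$.
If $F_P(P)\ne0$ for some $P$, then \eqref{eqn:lowerAP} with $J=0$ gives
$L-B\le L/40$. This again contradicts \eqref{eqn:gap3} and
Lemma~\ref{lem:small}. So $F(s,z/q)=0$ throughout $\cP$. By Cramer's rule there
is a nonzero polynomial of the same shape, with integer coefficients of size
$X^{O(1)}$, that also has this property. Thus, apart from $O(1)$ solutions,
$z/q$ is given on $\cP$ by one rational function of $d$, of bounded degree and
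height $X^{O(1)}$.

Here $\theta=Ah_0^2d^{-2/3}$, with $h_0=e_0$ or $h_0=d/e_0$, and $c=A^3$ is
rational. So there are coprime nonzero $U,V\in\Q[d]$, of bounded degree and
height $X^{O(1)}$, such that on these solutions
\[
1+\frac{D}{m^2}=\frac{U^3}{c\,d\,V^3},\qquad\text{that is,}\qquad
m^2=\frac{c\,(d^3-d)\,V^3}{U^3-c\,d\,V^3}.
\]
The last rational function must be a polynomial. Otherwise, write it as a
quotient of coprime integer polynomials. Whenever its value is an integer, the
value of the denominator divides their resultant, a nonzero integer of size
$X^{O(1)}$. This allows only $X^{o(1)}$ values of $d$.

Hence $U^3-cdV^3$ divides $d^3-d$. Its degree is
$\max(3\deg U,\,3\deg V+1)$, so we may take $V=1$, and $\deg U\le1$.
\begin{itemize}
\item If $U$ is constant, then $U^3=\pm c$ and $1+D/m^2=\pm1/d$, which is
absurd.
\item If $U$ is linear, then $U^3-cd$ is a constant multiple of $d^3-d$. This
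forces $U^3=cd^3$ and $m^2=1$, contrary to $m>d$.
\end{itemize}
The proposition follows.\qed

\subsection{Proof of Theorem~\ref{thm:uneven}}
We may assume that $\rho\le1/2$. Since $e_j\le e(d+j)$,
Proposition~\ref{prop:AP} applies.\qed

\section{The cubic surface, and the case $n\ge11$}\label{sec:surface}

\begin{prop}\label{prop:surface}
The sets $\cS$ cannot exist if $n\ge11$ and $\sz h,\sz t\ge1-o(1)$.
\end{prop}

In this section we put
\[
q=h_0w^2,\qquad \theta=A\,h^{2-3/n}d^{1/n-1},\qquad B=\sz{zq},\qquad
V=B+2+2\sz g .
\]
Then $z/q=\theta(1+u)$ by \eqref{eqn:approx}, and \eqref{eqn:z} gives
\[
V=4\sz w+(4-3/n)\sz h+1+1/n+o(W).
\]
From \eqref{eqn:L} and $\sz h\ge1-o(1)$ we find
\[
L_0-3.7V\ge(2n-14.8)\sz w+(2n-22.5+7.4/n)\sz h-o(nW).
\]
For $n\ge11$ both coefficients exceed $n/100$. So we may take $L=3.7V$ and
still have $u\le X^{-L}$ on $\cS$.

Put $\epsilon=0.495$. As $d$ and $h$ lie in dyadic intervals, there are $d_*$,
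$h_*$ and a set $\cP$ of at least $X^{0.01-o(1)}$ solutions with
\[
|h/h_*-1|\le X^{-\epsilon},\qquad |d/d_*-1|\le X^{-\epsilon}.
\]
We take these two differences as the variables $\zeta$, and set $t=N(d)/h$ and
$\xi=\theta(1+u)$. The constant $C$ in Section~\ref{sec:aux} is taken large.

\subsection{The auxiliary polynomials}

\begin{lem}\label{lem:auxsurface}
Let $\Gamma$ be the whole $(d,h)$-plane, or an irreducible curve over $\Q$ of
bounded degree that contains points of $\cP$. For every sufficiently large
fixed $r$ there is $f\in\Z[d,h,t,\xi]$ with the following properties. It has
degree less than $r$ in $\xi$ and degree $O(M)$ in the other variables, where
$M\le\frac32rV$. It does not vanish identically on $\Gamma\times\C$. For large
$X$,
\begin{equation}\label{eqn:upper}
\sz{q^{r-1}\|f\|}\le-r(1+\sz g)-0.008\,rV .
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:aux} to the functions $\xi^\nu\psi$, where $0\le\nu<r$
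and $\psi$ runs over monomials that are linearly independent on $\Gamma$. Call
$\sz{\psi(d_*,h_*)}$ the size of $\psi$, and let $\bar s$ be the average size.
Since $2\sz q+\sz\theta=B+o(W)$, we obtain a nonzero $f$ with
\begin{equation}\label{eqn:budget}
\sz{q^{r-1}\|f\|}\le\tfrac12rV-r(1+\sz g)+\bar s-\bar T+o(M).
\end{equation}
The constants implied below do not depend on $r$.

\emph{The plane.} Let $M=\frac32rV$. Use the monomials $d^ih^j$ $(j\ge0)$ and
$d^it^j$ $(j\ge1)$ of size at most $M$. As $\sz h+\sz t=3+o(1)$, their number is
\[
\frac{M^2}{2}\Bigl(\frac1{\sz h}+\frac1{\sz t}+o(1)\Bigr)+O(M)\ge
\Bigl(\frac23-o(1)\Bigr)M^2-O(M),
\]
and $\bar s\le\frac23M+O(1)+o(M)=rV+O(1)+o(M)$. For $T>0$, at most
$(T+L+1)^3/(6\epsilon^2L)$ monomials $\zeta^\sigma u^\tau$ have weight less than
$T$. So we may take $T_i=(6\epsilon^2Li)^{1/3}-L-2$. This gives
\[
\bar T\ge\tfrac34(4\epsilon^2LrM^2)^{1/3}-O(V)-o(M)
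=\tfrac34(33.3\,\epsilon^2)^{1/3}rV-O(V)-o(M).
\]
The coefficient of $rV$ exceeds $1.509$, so \eqref{eqn:budget} implies
\eqref{eqn:upper} for large $r$.

\emph{A curve.} Let $e$ be whichever of $h$ and $t$ has the smaller size, so
that $\sz e\le3/2+o(1)$. Let $\kappa$ be the degree of $\Gamma$ in the
$(d,e)$-plane. We use $e/e_*-1$ and $d/d_*-1$ as the variables $\zeta$, where
$e_*$ is the value of $e$ at $(d_*,h_*)$. This only requires enlarging $C$.

Let $M=\frac23rV$. Use the monomials $d^ie^j$ with $i+j\le M$ that are not
divisible by the leading monomial of the equation of $\Gamma$, for a graded
order. There are exactly $\kappa$ of these in each degree from $\kappa$ onwards.
So their number is $\kappa M+O(1)$, and
$\bar s\le\frac34M+O(1)+o(M)=\frac12rV+O(1)+o(M)$.

Polynomials in $\zeta$ of degree at most $l$ span a space of dimension at most
$\kappa(l+1)$ on $\Gamma$. Hence the terms of weight less than $T$ span, on
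$\Gamma\times\C$, a space of dimension at most
\[
\sum_{0\le\tau<T/L}\kappa\Bigl(\frac{T-L\tau}{\epsilon}+1\Bigr)
\le\frac{\kappa(T+L+1)^2}{2\epsilon L}.
\]
So we may take $T_i=(2\epsilon Li/\kappa)^{1/2}-L-2$. This gives
\[
\bar T\ge\tfrac23(2\epsilon LrM)^{1/2}-O(V)\ge1.04\,rV-O(V),
\]
and \eqref{eqn:upper} follows again.
\end{proof}

Since $\sz g\le2+o(1)$ and $M\le\frac32rV$, the bound \eqref{eqn:upper} is
incompatible with
\begin{equation}\label{eqn:lower}
\sz{q^{r-1}\|f\|}\ge-(1+\sz g+o(1))J,\qquad J\le r-1+M/1000 .
\end{equation}
We shall establish \eqref{eqn:lower}, with $q$ and $g$ evaluated at a suitable
point of $\cP$, for one of the polynomials of Lemma~\ref{lem:auxsurface}.

\subsection{Integral coordinates}
At a solution $P\in\cP$, introduce coordinates $s=(s_1,s_2)$ by
\[
h=h_P(1+n^2s_1),\qquad d=d_P(1+n^2g_Ps_2).
\]
As $h_P$ divides both $N(d_P)$ and $d_Pg_P$, we have $t\in\Z[[s]]$. By
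\eqref{eqn:binom},
\[
\theta(1+u_P)=\frac{z_P}{q_P}(1+n^2s_1)^{2-3/n}(1+n^2g_Ps_2)^{1/n-1}
\in q_P^{-1}\Z[[s]].
\]
Hence $q_P^{r-1}f_P\in\Z[[s]]$. Put
\[
\rho_1=X^{-\epsilon}/n^2,\qquad\rho_2=X^{-\epsilon}/(n^2g_P),
\]
and let $\DD_P$ be the polydisc $|s_i|\le\rho_i$. Together with $u=u_P$, it
lies in $\DD$. We have
\begin{equation}\label{eqn:radii}
\rho_2\ge\rho_1\rho_2\ge X^{-1-\sz g-o(1)}.
\end{equation}

For $\Phi$ holomorphic on $\DD_P$, let $\mathcal M(\Phi)$ be its geometric mean
over the torus $|s_i|=\rho_i$. This is multiplicative in $\Phi$. If
$\Phi\in\Z[[s]]$ has multiplicity $J$ at the origin, then
\begin{equation}\label{eqn:jensen}
\mathcal M(\Phi)\ge\rho_2^J .
\end{equation}
Indeed, Jensen's formula on the complex lines through the origin gives
$\mathcal M(\Phi)\ge\mathcal M(\Phi_J)$, where $\Phi_J$ is the leading form.
And $\mathcal M(\Phi_J)$ is at least the modulus, on the torus, of the nonzero
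term of $\Phi_J$ with the highest power of $s_1$.

\subsection{Proof of Proposition~\ref{prop:surface}}
Take $f$ from Lemma~\ref{lem:auxsurface} for the whole plane, and apply
Lemma~\ref{lem:plane}. In case (i), \eqref{eqn:jensen} applied to
$q_P^{r-1}f_P$ gives \eqref{eqn:lower}, a contradiction.

So an irreducible curve $\Gamma$ of bounded degree contains unboundedly many
points of $\cP$. By B\'ezout's theorem it equals its conjugates, so it has an
equation $G\in\Q[d,h]$. For $P\in\cP\cap\Gamma$, let $G_P\in\Z[s]$ be the
primitive polynomial proportional to $G$. At least half of these points fall
under one of the following two cases, and we keep only those.

\medskip
\noindent\textbf{Case 1: $\mathcal M(G_P)\ge1$.}
Write $f=G^lf^*$, where $f^*\in\Q[d,h,h^{-1},\xi]$ is not divisible by $G$. By
Lemma~\ref{lem:curve}, there is a point $P$ at which $f^*_P$ has multiplicity
$J\le r-1+o(M)$. Put
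\[
\Phi=q_P^{r-1}f_P/G_P^l .
\]
This is a nonzero rational multiple of $f_P^*$. So it is holomorphic on
$\DD_P$, and its Taylor coefficients have bounded denominators. Since $G_P$ is
primitive and $\mathbb F_p[[s]]$ is a domain for every prime $p$, we have
$\Phi\in\Z[[s]]$. By \eqref{eqn:jensen},
\[
q_P^{r-1}\|f\|\ge\mathcal M(\Phi)\,\mathcal M(G_P)^l\ge\rho_2^J .
\]
With \eqref{eqn:radii} this gives \eqref{eqn:lower}, a contradiction.

\medskip
\noindent\textbf{Case 2: $\mathcal M(G_P)<1$.}
Now take new values of $r$ and $M$, and a new $f$, from
Lemma~\ref{lem:auxsurface} for the curve $\Gamma$. By Lemma~\ref{lem:curve},
there is a nonsingular point $P$ at which $f_P|_\Gamma$ has order
$J\le r-1+o(M)$. Write $G_P=a_1s_1+a_2s_2+\cdots$ and $a=\gcd(a_1,a_2)$. The
polynomial $a^{-2}G_P(as)$ has integer coefficients and a primitive linear
part. So the formal implicit function theorem over $\Z$ parametrizes $\Gamma$
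near $P$ by
\[
s(\tau)=(a_2,-a_1)\tau+\cdots\in\Z[[\tau]]^2 .
\]
It follows that $q_P^{r-1}f_P(s(\tau))=c\tau^J+\cdots$ with $c$ a nonzero
integer.

The leading coefficient $c$ is the same for any parametrization of $\Gamma$
with the same initial velocity. We use the solution of
\[
\dot s_1=\partial G_P/\partial s_2,\qquad
\dot s_2=-\partial G_P/\partial s_1,\qquad s(0)=0 .
\]
Since $G_P$ has bounded degree and $\mathcal M(G_P)<1$, each of its terms is
$O(1)$ on $\DD_P$. Hence $\partial G_P/\partial s_i\ll1/\rho_i$ there. The
solution is therefore holomorphic, and stays in $\Gamma\cap\DD_P$, for
$|\tau|\le c_0\rho_1\rho_2$, where $c_0>0$ is a constant. Cauchy's inequality
gives
\[
1\le|c|\le q_P^{r-1}\|f\|\,(c_0\rho_1\rho_2)^{-J}.
\]
With \eqref{eqn:radii} this gives \eqref{eqn:lower} once more, and the
proposition is proved.\qed

\section{Completing the proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
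Every $n\ge2$ outside $\{2,4,5,7,8,10\}$ is divisible by $3$ or is at least
$11$. Proposition~\ref{prop:AP} disposes of $n=3$, so let $n\ge11$. After
passing to a subsequence, either $\min(h,t)\ll X^{1-\rho}$ for a fixed
$\rho\in(0,1/2]$, or $\sz h,\sz t\ge1-o(1)$. In the first case
$e_{-1}e_0e_1\le\min(h,t)$, and Proposition~\ref{prop:AP} applies. In the
second, Proposition~\ref{prop:surface} applies.\qed

\subsection{Proof of Corollary~\ref{cor:all}}
Hildebrand \cite{Hildebrand} proved that, for $0\le\alpha<1$, the integers $d$
such that $d$ has a prime factor exceeding $d^\alpha$, and $d+1$ has one
exceeding $(d+1)^\alpha$, have positive lower density. Take $\alpha=4/5$. For
these $d$,
\[
e(d-1)\,e(d)\,e(d+1)\le d^{1/2}\,d^{1/5}\,(d+1)^{1/5}\ll d^{9/10}.
\]
The first assertion now follows from Theorem~\ref{thm:uneven}.

For the second, fix $\rho\in(0,1/4]$ and let $Y$ be large. By Ford
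\cite[Theorems 1(v) and 6]{Ford}, the number of primes $d$ for which $d+1\le Y$
and $d+1$ has a divisor in $(Y^{1/2-\rho},Y^{1/2}]$ is
$O(\rho^{1/12}Y/\log Y)$, with an absolute implied constant. Every other prime
$d\in(Y/2,Y-1]$ has $e(d)=1$ and $e(d+1)\le Y^{1/2-\rho}$. So
\[
e(d-1)\,e(d)\,e(d+1)\le Y^{1-\rho}\le d^{1-\rho/2}.
\]
By Theorem~\ref{thm:uneven}, only $O_\rho(Y^{1-\delta})$ of these primes admit
a solution with $n\ge3$. The exceptional primes therefore have upper relative
density $O(\rho^{1/12})$, and we let $\rho\to0$.\qed

\end{document}
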